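# When Does Common Randomness Remove the Secrecy Constraints? The Secure GDoF Region of Gaussian Interference Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Chen showed that randomness shared by the transmitters removes the secrecy penalty in generalized degrees of freedom (GDoF) for three symmetric channels with two transmitters, and asked about other networks. We consider any number of users, helpers, receivers and eavesdroppers, with arbitrary link strengths. For almost all channel coefficients we determine the secure GDoF region with common randomness when the receivers may collude. Secrecy costs one linear inequality per receiver, whose constant is the solution of an assignment problem. Consequently, common randomness removes the penalty for the whole network if and only if it does so for each user operating alone.

We also determine how much randomness is needed. Without collusion we give the exact tradeoff for a large class of networks. In the $K$-user interference channel with $T$ colluding receivers, half a degree of freedom per user requires exactly $\frac12\min\{T,K/2\}$ degrees of freedom of randomness. Finally, we exhibit a well-conditioned network with exceptional coefficients in which no amount of common randomness removes the penalty.

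## I. Introduction

Secrecy [2] normally reduces the high-SNR rates of a wireless network [3]. In the $K$-user interference channel it lowers the sum degrees of freedom from $K/2$ to $K(K-1)/(2K-1)$ [4]. The loss is known to disappear when treating interference as noise is optimal [5], and when a suitable helper is added to a symmetric two-user channel [6].

Li and Chen [1] studied a different resource: randomness known to all transmitters and to no receiver. (Achievable regions for discrete multiple access channels with this resource appear in [7].) They proved that it removes the GDoF penalty in the symmetric two-user interference channel, the symmetric wiretap channel with a helper, and the symmetric two-user multiple access wiretap channel. In most of these cases they also found the least amount needed. They left other networks open.

This paper treats single-hop networks of any size and any link strengths in which each transmitter carries at most one message. In general the penalty does not vanish. We find the exact region under collusion, and hence the exact condition under which the penalty vanishes.

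Two constructions do the main work.

- *Pad cancellation modulo the interference.* Each user encrypts with a one-time pad, and the transmitters jointly remove the pad at the intended receiver only. The pad may arrive there far above the power that they can deliver privately. It suffices, however, to cancel it up to a point of the aligned interference constellation.
- *Jamming aligned by matrix inversion.* A jamming vector fixed by an involution built from $A\mapsto A^{-1}$ lets one bit of randomness protect two message bits against every coalition.

Several ingredients are borrowed. Alignment on monomials is from [8], [9], and alignment across power levels is from [10], [11]. Aligned jamming is from [3], [4], and beams that avoid a receiver go back to artificial noise [12]. The converse uses the I-MMSE relation [13], which was applied to interference channels in [14]. We also use the argument behind Ruzsa's covering lemma [15] and the coset codes of [16]. The sensitivity of degrees of freedom to rational gains, and to entropies of sums and differences, was found in [17], [18].

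Section II gives the model and Section III the results. Section IV illustrates the main scheme. Sections V and VI contain the achievability proofs, Section VII the converses, and Section VIII the conclusion. We write $\mathbb I$, $\mathbb H$ and $\mathrm h$ for mutual information, entropy and differential entropy, and $[N]=\{1,\dots,N\}$. Logarithms are to base 2. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $P\to\infty$.

## II. The system model

There are $M$ transmitters and $N$ receivers. With $\rho=\sqrt P$, each channel use is described by

$$y_k=\sum_{j=1}^M g_{kj}x_j+z_k,\qquad g_{kj}=\rho^{\alpha_{kj}}h_{kj},\qquad k\in[N].\tag{1}$$

The noises are independent $\mathcal N(0,1)$, and each input has average power at most 1. The link strengths $\alpha_{kj}\ge0$ and the real coefficients $h_{kj}\ne0$ are fixed and known to all nodes.

Some transmitters are *users* and the others are helpers. User $j$ has a message $w_j$ for receiver $\pi(j)$. Let $\mathcal U_k=\pi^{-1}(k)$; receiver $k$ is a pure eavesdropper if $\mathcal U_k$ is empty. For a set $S$ of receivers, $W_S$ denotes the messages addressed to $S$, and $W_k=W_{\{k\}}$.

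The messages and the common randomness $w_c$ are independent and uniform, with rates $R_j$ and $R_c$. As in [1], the sequence $x_j^n$ is a function of $(w_j,w_c)$, or of $w_c$ alone for a helper. All encoder randomness is thus counted in $w_c$, which the receivers do not know.

Rates are achievable with *$T$-secrecy* if there are codes whose error probabilities vanish as $n\to\infty$ and for which

$$\tfrac1n\,\mathbb I(W_{S^c};y_S^n\mid W_S)\to0\qquad\text{whenever }|S|\le T.\tag{2}$$

By Fano's inequality, dropping the conditioning on $W_S$ gives an equivalent definition. The case $T=0$ means no secrecy, $T=1$ is the constraint of [1], and $T=N-1$ allows every coalition.

A tuple $(d,d_c)$ is achievable if there are achievable rates with $R_j/\log\rho\to d_j$ and $R_c/\log\rho\to d_c$ as $P\to\infty$. A diagonal argument shows that the set of such tuples is closed. Let $\mathcal D_T$ be the set of vectors $d$ achievable with $T$-secrecy when $R_c$ is unrestricted.

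We use the following theorem of Kleinbock and Margulis.

**Lemma 1** ([19]). *Let $\varphi_1,\dots,\varphi_D$ be linearly independent real polynomials in several variables. For almost every point $\xi$ and every $\epsilon>0$ there is $c>0$ such that $|\sum_i a_i\varphi_i(\xi)|\ge c\|a\|_\infty^{-(D-1)-\epsilon}$ for all nonzero $a\in\mathbb Z^D$.*

Call $h=(h_{kj})$ *regular* if for every degree bound there is a constant $C$ such that $|p(h)|\ge(2\|p\|)^{-C}$ for all nonzero integer polynomials $p$ within that bound. Here $\|p\|$ is the largest absolute coefficient. By Lemma 1, almost every $h$ is regular.

## III. The main results

Let $\mu(S)$ be the largest value of $\sum\alpha_{kj}$ over matchings between the receivers in $S$ and the transmitters. Define

$$b_k=\mu([N])-\mu([N]\setminus\{k\}).\tag{3}$$

This is the highest power level that the transmitters can jointly deliver to receiver $k$ while staying at the noise level everywhere else (Lemma 2).

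A *profile* for user $j$ is a measurable function $f_j:\mathbb R\to[0,1]$ that vanishes outside $[0,\alpha_{\pi(j)j}]$. It gives the density of information at depth $t$ below full power. At level $s$ above the noise of receiver $k$, the desired and interfering densities are

$$F_k(s)=\sum_{j\in\mathcal U_k}f_j(\alpha_{kj}-s),\qquad G_k(s)=\max_{\text{users }j\notin\mathcal U_k}f_j(\alpha_{kj}-s).\tag{4}$$

An empty maximum is zero. We say that the profiles *carry* $d$ if

$$d_j=\int f_j\ \text{ for all users }j,\qquad\int_0^s(F_k+G_k)\le s\ \text{ for all }k\text{ and all }s\ge0.\tag{5}$$

### A. Removing the secrecy constraints

**Theorem 1** (Secure GDoF region). *For all link strengths and every regular $h$, the region $\mathcal D_{N-1}$ consists of the vectors $d$ carried by profiles that satisfy*

$$\sum_{j\in\mathcal U_k}d_j+\int_0^{b_k}G_k\le b_k\qquad\text{for all }k.\tag{6}$$

*Each such $d$ is achievable with $d_c=\sum_jd_j$ and with unnormalized leakage tending to zero. If $M\ge N$, the leakage to every coalition is exactly zero.*

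*Proof.* See Section V for achievability and Section VII-A for the converse. ∎

Condition (5) comes from reliability alone, so secrecy contributes only (6). If all $\alpha_{kj}$ are multiples of some $\delta$, averaging the profiles over intervals of length $\delta$ preserves (5) and (6). The region is then given by a finite linear program.

For example, let receiver 1 decode all messages, and let the other receivers be the antennas of one eavesdropper. The region is then the ordinary multiple access GDoF region cut by the single inequality $\sum_jd_j\le b_1$. This is the bound that would apply if all transmitters were merged into one (cf. [20]).

**Theorem 2** (When secrecy is free). *For regular $h$, we have $\mathcal D_{N-1}=\mathcal D_0$ if and only if*

$$\alpha_{\pi(j)j}\le b_{\pi(j)}\qquad\text{for every user }j.\tag{7}$$

*In that case $\mathcal D_T=\mathcal D_0$ for every $T$.*

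*Proof.* Section VII-A shows, without using secrecy, that every $d\in\mathcal D_0$ is carried by some profiles. Under (7), $F_k$ vanishes above $b_k$, so (5) at $s=b_k$ is (6). Theorem 1 then gives $\mathcal D_0\subseteq\mathcal D_{N-1}$.

If (7) fails for user $j$, that user alone achieves $\alpha_{\pi(j)j}$ without secrecy, and this violates (6). ∎

By Theorem 1, a user operating alone has secure GDoF $\min\{\alpha_{\pi(j)j},b_{\pi(j)}\}$. So (7) says exactly that no single user suffers a penalty.

Call a network *matched* if the receivers can be assigned distinct transmitters, each among the strongest at its receiver. Then $b_k=\max_j\alpha_{kj}$, and (7) holds. Matched networks include the three channels of [1], the symmetric $K$-user channel for every $\alpha$, and every interference channel with $\alpha_{kk}\ge\alpha_{kj}$.

In contrast, consider a $K$-user interference channel whose strengths $\alpha_{kj}=\alpha_j$ depend only on the transmitter. There $b_k=\min_j\alpha_j$, so a penalty under collusion remains unless all strengths are equal.

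### B. How much common randomness is needed?

**Theorem 3** (No collusion). *Let $h$ be regular, and suppose that*

$$\alpha_{kj}\le b_k\qquad\text{for all }k\text{ and all users }j\notin\mathcal U_k,\tag{8}$$

*as holds in every matched network. Then $(d,d_c)$ is achievable with 1-secrecy if and only if $d$ is carried by profiles with*

$$\int_0^\infty G_k\le d_c\qquad\text{for all }k.\tag{9}$$

*Proof.* See Sections V-E and VII-A. ∎

The cost is a maximum over the receivers, not a sum. In the symmetric $K$-user channel the $K$ profiles can be replaced by their average, after which (5) and (9) do not involve $K$. The tradeoff between the average GDoF per user and $d_c$ is therefore the same for all $K\ge2$.

**Theorem 4** (Colluding receivers). *Consider the $K$-user interference channel with all $\alpha_{kj}=1$, and let $1\le T\le K-1$. For almost all $h$, the least $d_c$ with which $d=(\frac12,\dots,\frac12)$ is achievable under $T$-secrecy is*

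$$\tfrac12\min\{T,K/2\}.$$

*Proof.* See Sections VI and VII-B. ∎

Against all coalitions the cost is thus $K/4$, which is half of the total message rate.

### C. Exceptional channel coefficients

One might hope to secure an arbitrary code whenever each receiver can be jammed separately at full power. This is false.

**Theorem 5.** *Let $\mathcal U_1=\{1,2\}$, $\mathcal U_2=\{3\}$, and*

$$y_1=\rho(x_1-x_2)+x_3+z_1,\qquad y_2=\rho(x_1+x_2+x_3)+z_2.\tag{10}$$

*This network is matched. Every $d\in\mathcal D_1$ satisfies $2(d_1+d_2)+d_3\le2$, but $\mathcal D_0$ contains a point with*

$$2(d_1+d_2)+d_3=1+\frac{15}{4\log13}>2.$$

*Proof.* See Section VII-C and Appendix D. ∎

Hence Theorem 2 does not extend to all $h$.

## IV. Scheme example

This section is an illustration only and ignores small power margins. Take two users with their two receivers, and an eavesdropper as receiver 3. Let the three rows of $(\alpha_{kj})$ be $(2,2)$, $(0,2)$ and $(1,1)$. Then $b_1=b_2=1$, and the profiles $f_1=f_2=\mathbf 1_{[0,1]}$ satisfy (5) and (6) with $d=(1,1)$.

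Let $Q\approx\rho$. User $j$ sends $\tilde v_j/\rho$, where $\tilde v_j=v_j+u_j\bmod Q$ is its data symbol plus a pad. Receiver 2 has spare low levels and can be sent $u_2$ there privately.

Receiver 1 sees $\rho(h_{11}\tilde v_1+h_{12}\tilde v_2)$, which fills its whole signal space, so there is no room to send $u_1$. Nor can the term $\rho h_{11}u_1$ be cancelled. Its amplitude is $\rho^2$, whereas a private signal has amplitude at most $\rho^{b_1}=\rho$.

Instead, choose an integer $\tau=O(Q)$ with $|h_{11}u_1+h_{12}\tau|\le|h_{12}|$. The signal $-\rho(h_{11}u_1+h_{12}\tau)$ has amplitude $O(\rho)$ and can be sent privately. Receiver 1 now sees

$$\rho\big(h_{11}(\tilde v_1-u_1)+h_{12}(\tilde v_2-\tau)\big)$$

and recovers $v_1$. The general scheme interpolates between these two ways of delivering a key.

## V. Achievability for arbitrary link strengths

Let $\mathbf g_k=(g_{k1},\dots,g_{kM})$.

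**Lemma 2.** *Let $h$ be regular.*

1. *There is $c=(c_l)_{l\ne k}$ with $\|\mathbf g_k-\sum_lc_l\mathbf g_l\|+\|c\|=O(\rho^{b_k})$.*
2. *If $b_k>0$, there is a beam $\nu_k\in\mathbb R^M$ with $\mathbf g_k\cdot\nu_k=1$, $\|\nu_k\|=O(\rho^{-b_k})$, and $|\mathbf g_l\cdot\nu_k|=O(\rho^{-b_k})$ for $l\ne k$. If $M\ge N$, we can take $\mathbf g_l\cdot\nu_k=0$ for $l\neq k$.*

*Proof.* See Appendix A. ∎

### A. Codebook generation

The next lemma reduces each of our schemes to a single channel use. In a *one-shot scheme*, user $j$ maps a symbol $v_j\in\mathcal V_j$ and a uniform common variable $u$ to an input with $|x_j|\le1$. Helpers use $u$ only. Let $v_S$ denote the symbols addressed to $S$.

**Lemma 3.** *Suppose that one-shot schemes satisfy the following as $P\to\infty$.*

- *(a) Each $|\mathcal V_j|$ is either 1 or a prime power tending to infinity. Also $\log|\mathcal V_j|/\log\rho\to d_j$ and $\mathbb H(u)/\log\rho\to d_c$.*
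- *(b) Receiver $\pi(j)$ recovers $v_j$ with error probability $o(1)$, uniformly in $v$.*
- *(c) For $|S|\le T$, the law of $y_S$ given $v$ dominates a measure that depends only on $v_S$ and has mass $1-o(1)$, uniformly in $v$.*

*Then $(d,d_c)$ is achievable with $T$-secrecy, and the unnormalized leakage tends to zero. If the law in (c) itself depends only on $v_S$, the leakage is zero.*

*Proof.* See Appendix B. ∎

Two facts will verify (c). In a fixed dimension, all shifts of a standard Gaussian vector by vectors of norm $o(1)$ dominate a common measure of mass $1-o(1)$. The same is true for integer shifts, of size $o(Q)$, of a vector with independent entries uniform on $\{0,\dots,Q-1\}$.

### B. Signal design

**Smoothing.** Take profiles satisfying (5) and (6), and fix a small $\epsilon>0$. Choose $\gamma>0$ with $9\gamma\le\epsilon^2$ and with $9\gamma\le\epsilon b_k$ whenever $b_k>0$.

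Multiply each $f_j$ by $1-\epsilon$ and restrict it to $[2\epsilon,\alpha_{\pi(j)j}-2\epsilon]$. Then approximate the results, with total $L^1$ error at most $\gamma$, by continuous profiles supported in $[\epsilon,\alpha_{\pi(j)j}-\epsilon]$. Profiles that are zero almost everywhere are replaced by zero. We keep the names $f_j,F_k,G_k$. Now $\int f_j=d_j+O(\epsilon)$, and

$$\int_0^s(F_k+G_k)\le s-8\gamma\qquad\text{for }s\ge\epsilon,\tag{11}$$

$$\int F_k+\int_0^{b_k}G_k\le b_k-8\gamma\qquad\text{if }F_k\not\equiv0.\tag{12}$$

**Transmit directions.** Let $E$ be the set of cross links, that is, the pairs $(k,j)$ with $j$ a user and $k\ne\pi(j)$. For $e\in\mathbb Z^E$ write $h^e=\prod_Eh_{kj}^{e_{kj}}$ and $\langle\alpha,e\rangle=\sum_E\alpha_{kj}e_{kj}$.

We choose, in this order, a large integer $m$, a small $\delta>0$, and a large integer $r$. Put

$$q=\frac{\delta}{r(m+1)^{|E|}},$$

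and let $Q$ be a prime in $[\rho^q/2,\rho^q]$. The numbers $\omega_1,\dots,\omega_r\in[1,2]$ will be chosen below. User $j$ sends one integer from $\{0,\dots,Q-1\}$ along each direction

$$\omega_i\,h^e\rho^{-t},\qquad e\in[m]^E,\quad t\in\delta\mathbb Z-\langle\alpha,e\rangle,\quad1\le i\le rf_j(t).$$

Let $n_j$ be the number of these directions. Directions are always distinguished by their indices.

**Receive directions.** We call the exponent of $\rho$ in a direction its *level*. Receiver $k$ has two kinds of directions.

- The *desired* directions are the transmit directions of the users $j\in\mathcal U_k$, multiplied by $g_{kj}$. Their levels are at least $\epsilon$.
- The *interference* directions are $\omega_ih^e\rho^s$, where $e\in[m+1]^E$, $s\in\delta\mathbb Z+\langle\alpha,e\rangle$, $s\ge0$ and $1\le i\le rG_k(s)$.

A symbol of a user $j\notin\mathcal U_k$ arrives at level $s=\alpha_{kj}-t$, with $e_{kj}$ increased by one, and $i\le rf_j(t)\le rG_k(s)$. It therefore lands on an interference direction unless $s<0$. Each interference direction collects at most $M$ symbols.

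Two directions at receiver $k$ with the same $i$ and the same level have different monomials in $h$, because the direct links are not in $E$.

All levels that occur, including the negative ones and 0, lie in a finite set that does not depend on $r$ or $P$. Let $\Delta>0$ be a lower bound on its gaps. We take $r$ so large that $q<\min\{\gamma,\Delta\}$. The symbols arriving at negative levels then have total amplitude $o(1)$.

**Counting.** For an interval $I\subseteq[0,\infty)$, let $n_k^{\rm D}(I)$ and $n_k^{\rm I}(I)$ count the desired and interference directions with level in $I$.

The quantity $qn_k^{\rm I}(I)$ is an average over $e$ of Riemann sums of $\lfloor rG_k\rfloor/r$ with mesh $\delta$. The same holds for the desired directions, with each $f_j$ in place of $G_k$ and an extra factor $(m/(m+1))^{|E|}$. The profiles are uniformly continuous with bounded support. We can therefore choose $m$ and $\delta$ so that, for all large $r$ and all $I$,

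$$qn_k^{\rm D}(I)\le\int_IF_k+\gamma,\qquad qn_k^{\rm I}(I)\le\int_IG_k+\gamma,\qquad qn_j=d_j+O(\epsilon).\tag{13}$$

For an integer vector $a$ indexed by the directions at receiver $k$, let $\ell(a)$ be the corresponding linear combination of the directions. Let $\mathcal A$ be the set of such vectors with $\|a\|_\infty\le(M+2)Q$. Call an interference direction *high* if its level exceeds $b_k+2\gamma$, and *low* otherwise.

**Lemma 4.** *If $r$ is large enough, then for all large $P$ there is a choice of $\omega_1,\dots,\omega_r$ for which the following hold at every receiver $k$.*

- *(S1) $|\ell(a)|>\rho^\gamma$ for every $a\in\mathcal A$ with a nonzero desired entry.*
- *(S2) $|\ell(a)|>\rho^{b_k-\gamma}$ for every nonzero $a\in\mathcal A$ supported on the high directions.*

*Proof.* See Appendix C. The proof uses (11) but not (12). ∎

### C. Pad cancellation modulo the interference

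Fix a receiver $k$ that has desired directions, and put $\Lambda=\rho^{b_k-\gamma}$. Let $n_{\rm D}$, $n_{\rm H}$ and $n_{\rm L}$ be its numbers of desired, high and low directions. By (12), (13) and $G_k\le1$,

$$q(n_{\rm D}+n_{\rm L})\le b_k-4\gamma.\tag{14}$$

Let $\mathcal P$ and $\mathcal T$ be the sets of vectors with entries in $\{0,\dots,Q-1\}$ supported on the desired and on the high directions, respectively. The pads of the users in $\mathcal U_k$ will form an element of $\mathcal P$.

Choose a maximal set $\mathcal C\subseteq\mathcal P$ for which the numbers $\ell(c+\tau)$, with $c\in\mathcal C$ and $\tau\in\mathcal T$, are pairwise more than $\Lambda$ apart. By (S2), every one-element set has this property. By maximality, for every $u\in\mathcal P$ there are $c(u)\in\mathcal C$ and $\tau(u)\in\mathcal T-\mathcal T$ with

$$|\ell(u-c(u)+\tau(u))|\le\Lambda.\tag{15}$$

Thus all of the pad except $c(u)$ can be cancelled privately, modulo the interference. We now show that there is room to send $c(u)$.

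Let $\mathcal N=\ell(\mathcal A)\cap[-\Lambda/2,\Lambda/2]$. The sums $\ell(c+\tau)+x$, with $c\in\mathcal C$, $\tau\in\mathcal T$ and $x\in\mathcal N$, are all distinct, by the separation property of $\mathcal C$. Each of them is the value of $\ell$ at an integer vector with entries at most $(M+3)Q$ in absolute value. Hence

$$|\mathcal C|\,Q^{n_{\rm H}}\,|\mathcal N|=O(Q^{n_{\rm D}+n_{\rm H}+n_{\rm L}}),$$

and (14) gives

$$|\mathcal C|\,|\mathcal N|=O(\rho^{b_k-4\gamma}).\tag{16}$$

Choose labels $\xi_c\in[0,\Lambda/4]$, one at a time, so that

$$\operatorname{dist}(\xi_c-\xi_{c'},\,\ell(\mathcal A))>\rho^\gamma\qquad\text{for all }c\ne c'\text{ in }\mathcal C.\tag{17}$$

This is possible for large $P$. By (14) we have $\rho^\gamma<\Lambda/4$, so only the points of the symmetric set $\mathcal N$ matter. Each earlier label excludes a set of measure at most $2\rho^\gamma|\mathcal N|$. By (16), the total excluded measure is $O(\rho^{b_k-3\gamma})=o(\Lambda)$.

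The *key signal* for receiver $k$ is

$$\kappa_k=\xi_{c(u)}-\ell(u-c(u)+\tau(u)).$$

It depends only on the pads of $\mathcal U_k$, and $|\kappa_k|\le2\Lambda$ by (15). Receivers without desired directions get no key signal.

### D. Secure rate analysis

User $j$ has data $v_j\in\{0,\dots,Q-1\}^{n_j}$ and a uniform pad $u_j$ from the same set, taken from the common randomness. It sends the entries of $\tilde v_j=v_j+u_j\bmod Q$ along its transmit directions. In addition, the transmitters jointly send the vector $\sum_k\kappa_k\nu_k$, which depends on the common randomness only.

Each input has amplitude $O(\rho^{q-\epsilon})+O(\rho^{-\gamma})=o(1)$, so the power constraint holds.

*Reliability.* At receiver $k$, let $\tilde v$ and $u$ collect the ciphertexts and pads of $\mathcal U_k$. Let $a$ collect the sums on the interference directions, and write $c=c(u)$. Then

$$y_k=\ell\big((\tilde v-u+c)+(a-\tau(u))\big)+\xi_c+o(1)+z_k.$$

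The term $o(1)$ contains the negative levels and the other receivers' key signals.

The desired entries in the argument of $\ell$ lie in $(-Q,2Q)$, and the interference entries lie in $(-Q,(M+1)Q)$. So any two possible arguments differ by an element of $\mathcal A$. By (17), noiseless points with different $c$ are more than $\rho^\gamma$ apart. By (S1), so are points with the same $c$ and different desired parts.

Unless $|z_k|>\rho^\gamma/3$, the receiver therefore finds both $c$ and $\tilde v-u+c$. It obtains its data as $\tilde v-u\bmod Q$.

*Secrecy.* Fix a set $S$ of receivers. Let $X$ consist of all the ciphertexts and the pads of the users addressed to $S$. The law of $X$ given $v$ depends only on $v_S$, because the other ciphertexts are uniform and independent.

The vector $y_S$ is the sum of a function of $X$, the noise, and the key signals meant for receivers outside $S$. By Lemma 2, the last term is $O(\rho^{-\gamma})$, and it is zero if $M\ge N$. Thus condition (c) of Lemma 3 holds, in its exact form when $M\ge N$.

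Lemma 3 gives GDoF $qn_j=d_j+O(\epsilon)$, with common randomness $\sum_jqn_j$. Letting $\epsilon\to0$ proves the achievability part of Theorem 1.

### E. Receivers that do not collude

Now take profiles satisfying (5) and (9), and assume (8). Repeat Section V-B, omitting (12). Let $Q_0$ be a prime in $[Q/(2\log\rho),\,Q/\log\rho]$. The users send data from $\{0,\dots,Q_0-1\}$ without pads.

Let $n_*=\max_kn_k^{\rm I}([0,\infty))$, and draw $n_*$ independent symbols uniform on $\{0,\dots,Q-1\}$. For each $k$, place distinct ones among them on the interference directions of receiver $k$, forming a vector $u^{(k)}$. The same symbols are reused for all receivers. Send $\kappa_k=\ell(u^{(k)})$ along $\nu_k$.

By (8), the interference levels are at most $b_k-\epsilon$. So $\|\kappa_k\nu_k\|=O(\rho^{q-\epsilon})$, and the effect of $\kappa_k$ at the other receivers is $o(1)$. With $v$ now denoting the data of $\mathcal U_k$,

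$$y_k=\ell(v+a+u^{(k)})+o(1)+z_k.$$

Reliability follows from (S1). Since $\|a\|_\infty\le MQ_0=o(Q)$, the two facts after Lemma 3 give condition (c) for $S=\{k\}$. By (13), $qn_*\le d_c+O(\epsilon)$. Letting $\epsilon\to0$ proves the achievability part of Theorem 3.

## VI. Achievability for the interference channel with colluding receivers

Here $M=N=K$, $\pi(j)=j$, and all $\alpha_{kj}=1$. Let $A=(a_{kj})$ be the matrix obtained from $H=(h_{kj})$ by replacing its diagonal with new parameters $\theta_1,\dots,\theta_K$. For the moment, regard the $h_{kj}$ and $\theta_k$ as indeterminates.

### A. Signal design

The entries of $A$ and $A^{-1}$ generate an integral domain. The substitution $\sigma:p(A)\mapsto p(A^{-1})$ is an involutive automorphism of it.

Let $V_m$ be the additive group generated by the monomials of degree at most $m$ in these entries. It is free of some finite rank $D_m$, and $\sigma(V_m)=V_m$. Since $D_m$ is polynomially bounded, for any $\epsilon>0$ we can choose $m$ with $D_{m+2}\le(1+\epsilon)D_m$.

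The data will be elements $v_j\in\beta V_m$, for a nonzero integer $\beta$. The interference at receiver $k$ is then $I_k=\sum_{j\ne k}a_{kj}v_j\in\beta V_{m+1}$. We construct a subgroup $\mathcal J\subseteq V_{m+1}^K$ with two properties:

- (J1) $\operatorname{rank}\mathcal J\le\min\{T,K/2\}\,D_{m+2}$.
- (J2) For each $S$ with $|S|\le T$ there is an additive map $v\mapsto U(v)\in\mathcal J$ such that $I_k-U(v)_k$ depends only on $v_k$, for every $k\in S$.

*The case $T\le K/2$.* Let $\Gamma$ be the $K\times T$ Vandermonde matrix $(k^{i-1})$, and let $\beta$ be the product of its $T\times T$ minors. Take $\mathcal J=\Gamma V_{m+1}^T$, which satisfies (J1).

For (J2), enlarge $S$ to size $T$ and put $U(v)=\Gamma\Gamma_S^{-1}I_S$, where $\Gamma_S$ consists of the rows in $S$. This lies in $\mathcal J$ by the choice of $\beta$, and it agrees with $I$ on $S$.

*The case $T>K/2$.* Take $\beta=1$ and

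$$\mathcal J=\{U\in V_{m+1}^K:\ A\,\sigma(U)=U\}.$$

The element $\chi=a_{11}-\sigma(a_{11})$ is nonzero and satisfies $\sigma(\chi)=-\chi$. So every $U\in\chi\mathcal J$ satisfies $A\sigma(U)=-U$. The subgroups $\mathcal J$ and $\chi\mathcal J$ of $V_{m+2}^K$ thus have equal rank and trivial intersection. This gives (J1).

For (J2), put $U(v)=Av+\sigma(v)$. Then

$$A\,\sigma(U(v))=A\big(A^{-1}\sigma(v)+v\big)=U(v),$$

so $U(v)\in\mathcal J$. Moreover, $I_k-U(v)_k=-\theta_kv_k-\sigma(v_k)$ for every $k$.

### B. Secure rate analysis

Fix integer bases of $\beta V_m$, $V_{m+1}$ and $\mathcal J$. Let $D=D_m+D_{m+1}$, $q=(1-\epsilon)/D$ and $Q=\lfloor\rho^q\rfloor$. Let $Q_0$ be a prime in $[Q/(2\log\rho),\,Q/\log\rho]$.

The coordinates of $v_j$ range over $\{0,\dots,Q_0-1\}$. The common randomness is $U\in\mathcal J$, with independent coordinates uniform on $\{0,\dots,Q-1\}$. Evaluate all ring elements at the real numbers $(h,\theta)$ and send

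$$x=c_0Q^{-1}(v+H^{-1}U).$$

A small constant $c_0$ ensures that $|x_j|\le1$. Receiver $k$ observes

$$y_k=c_0\rho Q^{-1}\,(h_{kk}v_k+I_k+U_k)+z_k.$$

*Reliability.* The element $I_k+U_k\in V_{m+1}$ has coordinates $O(Q)$. The variable $h_{kk}$ does not occur in $A$. Hence the basis of $V_{m+1}$ and $h_{kk}$ times the basis of $\beta V_m$ together form $D$ rational functions that are linearly independent over $\mathbb Q$. They have rational coefficients, so they are also independent over $\mathbb R$.

Clear the powers of $\det A$ and apply Lemma 1. For almost all $(h,\theta)$, noiseless points with different $v_k$ are separated by at least a constant times

$$\rho Q^{-D-\epsilon}\ge\rho^{\epsilon(1-q)}\to\infty.$$

By Fubini's theorem, almost every $h$ admits a $\theta$ that works for all $m$.

*Secrecy.* By (J2), the noiseless outputs in $S$ are a function of $v_S$ and $U+U(v)$. The shift $U(v)$ has coordinates $O(Q_0)=o(Q)$. So condition (c) of Lemma 3 holds.

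Each user obtains GDoF $qD_m$, and the randomness used is $q\operatorname{rank}\mathcal J$. As $\epsilon\to0$, the first tends to $\frac12$. By (J1), the second is at most $\frac12\min\{T,K/2\}+O(\epsilon)$. This proves the achievability part of Theorem 4.

## VII. Converse

Put $L=n\log\rho$. For each $P$, take a code so long that its Fano terms and its leakage are at most $n$, and its rates are within 1 of their targets. All these errors are then $o(L)$.

### A. Converse for Theorems 1–3

Let $z$ denote a fresh standard Gaussian vector in $\mathbb R^n$. For a random vector $x$ of finite power and side information $V$, define

$$\phi(t;x\mid V)=\tfrac1n\,\mathbb E\big\|\rho^tx-\mathbb E[\rho^tx\mid\rho^tx+z,V]\big\|^2.$$

Then $0\le\phi\le1$, and $\phi$ does not increase when side information is added. The I-MMSE relation [13], with signal-to-noise ratio $\rho^{2t}$, states that

$$\mathbb I(x;\rho^tx+z\mid V)=L\int_{-\infty}^t\phi(t';x\mid V)\,dt'.\tag{18}$$

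**The profiles of a code.** Put $f_j^P(t)=\phi(t;x_j^n\mid w_c)$ and $\alpha^P_{kj}=\log_\rho|g_{kj}|$, so that $\alpha^P_{kj}\to\alpha_{kj}$. By (18),

$$\int_{-\infty}^0f_j^P=o(1),\qquad\int_{\mathbb R}f_j^P\le d_j+o(1),\qquad\int_{-\infty}^{\alpha^P_{\pi(j)j}}f_j^P\ge d_j-o(1).$$

The first bound is the power constraint. The second holds because $x_j^n$ is a function of $w_j$ given $w_c$. The third is Fano's inequality at receiver $\pi(j)$, with $w_c$ and all other messages revealed.

Along a subsequence, each $f_j^P$ converges weak-\* in $L^\infty(\mathbb R)$ to some $f_j$. The three bounds show that $f_j$ is a profile with integral $d_j$.

Fix $k$, and define $G_k^P(s)=\max_jf_j^P(\alpha^P_{kj}-s)$ over the users $j\notin\mathcal U_k$. Partition $[0,s]$ according to which $j$ attains the maximum in $G_k$. On each part, bound $G_k^P$ below by its $j$th term and pass to the limit. Since translation is continuous in $L^1$, this gives

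$$\liminf\int_0^sG_k^P\ge\int_0^sG_k.\tag{19}$$

**The basic inequality.** Let $\bar y=y_k^n-z_k^n$ and $y(s)=\rho^{-s}\bar y+z$. Thus $y(0)$ is statistically equivalent to $y_k^n$. Let $V$ be either a constant or $w_c$.

For a user $j\notin\mathcal U_k$, reveal $w_c$ and every message except $w_j$. The only unknown term of $\bar y$ is then $g_{kj}x_j^n$, and the error $\phi$ becomes $f_j^P(\alpha^P_{kj}-s)$. Therefore

$$\phi(-s;\bar y\mid V,W_k)\ge G_k^P(s).\tag{20}$$

We also have $\mathbb I(W_k;y(s)\mid V)=\mathbb I(\bar y;y(s)\mid V)-\mathbb I(\bar y;y(s)\mid V,W_k)$. Apply (18) to both terms. Use $\phi\le1$ in the first and (20) in the second. Together with Fano's inequality for $\mathbb I(W_k;y(0)\mid V)$, this gives, for $s\ge0$,

$$L\sum_{j\in\mathcal U_k}d_j\le\mathbb I(W_k;y(s)\mid V)+L\int_0^s(1-G_k^P)+o(L).\tag{21}$$

**Proof of (5).** Take $V=w_c$. Reveal the interfering inputs, split $z$ into $M$ independent parts of variance $1/M$, and give a separate part to each desired input. The inputs are independent given $w_c$, so

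$$\mathbb I(W_k;y(s)\mid w_c)\le L\sum_{j\in\mathcal U_k}\int_{-\infty}^{\alpha^P_{kj}-s+\log_\rho\sqrt M}f_j^P.$$

After division by $L$, the right side tends to $\sum_{j\in\mathcal U_k}d_j-\int_0^sF_k$. Now (19) and (21) give (5). Secrecy has not been used.

**Proof of (6).** Take $V$ constant, $s=b_k$ and $S=[N]\setminus\{k\}$. With $c$ from Lemma 2,

$$\mathbb I(W_k;y(b_k))\le\mathbb I(W_k;y_S^n)+\mathrm h\Big(y(b_k)-\rho^{-b_k}\sum_{l\in S}c_ly_l^n\Big)-\mathrm h(z).$$

The first term is $o(L)$ by $(N-1)$-secrecy. By Lemma 2 and the power constraints, the vector inside $\mathrm h$ has power $O(1)$ per coordinate. The remaining terms are therefore at most $O(n)$. Now (19) and (21) give (6).

**Proof of (9).** By (18) and (20), for every $s\ge0$,

$$L\int_0^sG_k^P\le\mathbb I(\bar y;y_k^n\mid W_k)\le\mathbb I(W_{[N]\setminus\{k\}};y_k^n\mid W_k)+\mathbb H(w_c).$$

The second step holds because $\bar y$ is a function of the messages and $w_c$. Under 1-secrecy the right side is at most $d_cL+o(L)$. Using (19) and letting $s\to\infty$ gives (9).

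### B. Converse for Theorem 4

We use a standard quantization, here and in Section VII-C. An integer vector with mean square $O(\rho^2)$ per coordinate has entropy at most $L+O(n)$. One with mean square $O(1)$ per coordinate has entropy $O(n)$.

Suppose that $Y$ is an integer vector determined by the inputs, and that $y_k^n-Y$ has mean square $O(1)$ per coordinate. Then $\mathbb H(Y\mid y_k^n)=O(n)$. Conversely, given $Y$, the output $y_k^n$ carries at most $\mathrm h(y_k^n-Y)-\mathrm h(z_k^n)=O(n)$ bits about the messages. So $Y$ may replace $y_k^n$ in the reliability and secrecy constraints at a cost of $o(L)$.

For a linear form $\psi(x_1,\dots,x_K)$ with constant coefficients, consider the vector $\lfloor\rho\psi\rfloor\in\mathbb Z^n$. It is determined up to $O(n)$ bits by the corresponding vectors of any forms whose span contains $\psi$. We may therefore speak of the entropy of a *subspace* of forms, up to $o(L)$.

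Let $\Phi(\mathcal W)$ be the entropy of the subspace $\mathcal W$ given all messages, divided by $L$. We omit $o(1)$ terms. The function $\Phi$ is monotone and subadditive, and $\Phi\le d_c$.

Let $\mathcal Y_S$ be the span of the rows of $H$ indexed by $S$. Reliability gives $\Phi(\mathcal Y_{\{k\}})\le1-d_k=\frac12$.

**Lemma 5.** *Let $|S|\le T$, and let $B\subseteq[K]\setminus S$ with $|B|\le|S|$. Let $\mathcal W\subseteq\mathcal Y_S$ be a subspace of forms that do not involve the inputs in $B$. For almost all $h$,*

$$\Phi(\mathcal Y_S)\ge\Phi(\mathcal W)+|B|/2.$$

*Proof.* Let $w_{-B}$ denote the messages of the users outside $B$. Secrecy and the chain rule give $\mathbb I(w_B;\mathcal Y_S\mid w_{-B})=o(L)$. Up to $o(L)$, therefore,

$$\begin{aligned}L\Phi(\mathcal Y_S)&=\mathbb H(\mathcal W\mid w_{-B})+\mathbb H(\mathcal Y_S\mid\mathcal W,w_{-B})\\&\ge L\Phi(\mathcal W)+\mathbb H(\mathcal Y_S\mid w_c,w_{-B}).\end{aligned}$$

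The inequality uses that $\mathcal W$ is a function of $(w_c,w_{-B})$.

The submatrix $H_{S,B}$ has full column rank. Given $(w_c,w_{-B})$, the subspace $\mathcal Y_S$ thus determines all quantized inputs, and hence $w_B$, up to $o(L)$ bits. So the last entropy is at least $|B|L/2-o(L)$. ∎

Taking $\mathcal W=0$ and $|S|=|B|=\min\{T,\lfloor K/2\rfloor\}$ proves the converse, except when $K=2m+1$ and $T\ge m+1$.

In that case, split the users into $\{1,2,3\}$, $S_0$ and $B_0$, with $|S_0|=|B_0|=m-1$. For $k=1,2,3$, subtract from row $k$ of $H$ the combination of the rows in $S_0$ that eliminates the inputs in $B_0$. Call the resulting form $\tilde y_k$, and let $\tilde h_{kj}$ be its coefficient of $x_j$. Define

$$\psi_1=\tilde h_{31}\tilde y_2-\tilde h_{21}\tilde y_3,\quad\psi_2=\tilde h_{12}\tilde y_3-\tilde h_{32}\tilde y_1,\quad\psi_3=\tilde h_{23}\tilde y_1-\tilde h_{13}\tilde y_2.$$

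The determinant of this change of forms is $\tilde h_{12}\tilde h_{23}\tilde h_{31}-\tilde h_{13}\tilde h_{32}\tilde h_{21}$. It is nonzero for almost all $h$, since for $k,j\le3$ each $\tilde h_{kj}$ is $h_{kj}$ minus a function of entries outside this $3\times3$ block.

Let $\Phi_*=\Phi(\mathcal Y_{S_0\cup\{1,2,3\}})$. Subadditivity gives

$$\Phi_*\le\frac{m-1}2+\sum_{j=1}^3\Phi(\psi_j).$$

Now apply Lemma 5 with $S=S_0\cup(\{1,2,3\}\setminus\{j\})$, $B=B_0\cup\{j\}$, and $\mathcal W$ spanned by $\psi_j$. It gives $\Phi(\psi_j)\le\Phi_*-m/2$. Combining the two bounds yields $2\Phi_*\ge m+\frac12$, so $d_c\ge\Phi_*\ge K/4$.

### C. Converse for Theorem 5

Put $X_j=\lfloor\rho x_j^n\rfloor$. As in Section VII-B, replace the outputs in (10) by $Y_1=X_1-X_2$ and $Y_2=X_1+X_2+X_3$. Write $w=(w_1,w_2)$ and $D=d_1+d_2$, and omit $o(L)$ terms. Reliability gives

$$\mathbb H(w\mid Y_1)=0,\qquad\mathbb H(Y_1\mid w)\le(1-D)L,\qquad\mathbb H(Y_2\mid w_3)\le(1-d_3)L.$$

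Let $w'=(w_1',w_2')$ be an independent copy of $w$, encoded with the *same* $w_c$ into $X_1'$ and $X_2'$. Define

$$Y_1'=X_1'-X_2',\qquad Z=X_1+X_2'+X_3,\qquad Z'=X_1'+X_2+X_3.$$

Then $Z-Z'=Y_1-Y_1'$. Each of $Z$ and $Z'$, together with the messages that produce it, is distributed as $Y_2$ with $(w_1,w_2,w_3)$. In particular, secrecy gives

$$\mathbb I(w,w';Z'\mid w_3)=\mathbb I(w_1',w_2;Z'\mid w_3)=0.$$

Hence

$$\begin{aligned}(1-d_3)L\ge\mathbb H(Z\mid w_3)&\ge\mathbb H(Y_1\mid Z',Y_1',w',w_3)\\&\ge\mathbb H(w\mid Z',Y_1',w',w_3)\\&\ge\mathbb H(w\mid Z',w',w_3)-\mathbb H(Y_1'\mid w')\\&\ge DL-(1-D)L.\end{aligned}$$

This is $2D+d_3\le2$. The rate of $w_c$ played no role.

## VIII. Conclusion

For almost all coefficients, secrecy against colluding receivers adds one inequality per receiver when the transmitters share randomness. It is free exactly when the assignment condition (7) holds. We also found the amount of randomness required in two broad settings, and showed that exceptional coefficients can keep a penalty in place.

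Two questions remain open. For $N\ge3$ non-colluding receivers, when both (7) and (8) fail, Theorem 1 gives only an inner bound. Under collusion with unequal link strengths, we know that $d_c=\sum_jd_j$ suffices, but we do not know the minimum.

## Appendix A. Proof of Lemma 2

Let $\mathbf G=(g_{kj})$. Let $\lambda_k$ be the distance from row $k$ of $[\mathbf G\ \ \mathbf I_N]$ to the span of the other rows. Then

$$\lambda_k^2=1+\min_c\Big(\big\|\mathbf g_k-\sum_{l\ne k}c_l\mathbf g_l\big\|^2+\|c\|^2\Big)=\frac{\det(\mathbf I+\mathbf G\mathbf G^{\mathsf T})}{\det(\mathbf I+\mathbf G_{-k}\mathbf G_{-k}^{\mathsf T})},$$

where $\mathbf G_{-k}$ omits row $k$. By the Cauchy–Binet formula, each determinant is the sum of the squares of all minors of the matrix concerned, including the empty minor 1.

A minor is a signed sum of distinct monomials in $h$, one for each matching, multiplied by $\rho$ raised to the weight of that matching. The coefficient of the highest power of $\rho$ is nonzero by regularity. So the two determinants have exact orders $P^{\mu([N])}$ and $P^{\mu([N]\setminus\{k\})}$. Thus $\lambda_k$ has exact order $\rho^{b_k}$, which proves part 1.

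Let $(\nu,\nu')\in\mathbb R^M\times\mathbb R^N$ be the unit vector that is orthogonal to the other rows and has inner product $\lambda_k$ with row $k$. Then $|\mathbf g_l\cdot\nu|=|\nu_l'|\le1$ for $l\ne k$, and $\mathbf g_k\cdot\nu\ge\lambda_k-1$. Take $\nu_k=\nu/(\mathbf g_k\cdot\nu)$.

If $M\ge N$, use $\mathbf G$ in place of $[\mathbf G\ \ \mathbf I_N]$, which makes the orthogonality exact. Only maximal minors now occur in the determinants. Their orders are unchanged, because the strengths are nonnegative and every matching extends to one that covers all the rows. ∎

## Appendix B. Proof of Lemma 3

Fix a small $\epsilon>0$ and take $P$ large. Identify each nontrivial $\mathcal V_j$ with a field $\mathbb F$ of size at least $2^{1/\epsilon}$. Choose uniformly random nested subspaces $\mathcal B'\subset\mathcal B\subset\mathbb F^n$ with $\dim\mathcal B'=\lceil3\epsilon n\rceil$ and $\operatorname{codim}\mathcal B=\lceil4\epsilon n\rceil$.

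There are at most $2^n|\mathbb F|^{\theta n}\le|\mathbb F|^{(\theta+\epsilon)n}$ words of weight at most $\theta n$. By a union bound, for large $n$ some choice has both of the following properties:

- $\mathcal B$ has minimum distance greater than $2\epsilon n$.
- The dual of $\mathcal B'$ has minimum distance greater than $\epsilon n$.

The message selects a coset of $\mathcal B'$ in $\mathcal B$, and fresh common randomness selects a uniform word $v_j^n$ in that coset. By the second property, any set of at most $\epsilon n$ coordinates of this word is uniform and independent of the message. The one-shot scheme is then used $n$ times with independent copies of $u$.

Let $p<\epsilon$ bound the error probability in (b) and the missing mass in (c). Given the words, symbol errors occur independently across time. With probability tending to one there are at most $\epsilon n$ of them, and $\mathcal B$ corrects these.

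For secrecy, scale the measure in (c) to have mass exactly $1-p$. The channel to $S$ can then be simulated by first drawing a random set $\Theta$ of times, independently of the inputs, which contains each time with probability $p$. Outside $\Theta$ the output is generated from $v_S$ alone. Inside $\Theta$ it is generated from $v$.

If $|\Theta|\le\epsilon n$, the symbols of the other users at these times reveal nothing about $W_{S^c}$. Hence

$$\mathbb I(W_{S^c};y_S^n\mid W_S)\le\Pr[|\Theta|>\epsilon n]\cdot n\sum_jR_j\to0.$$

When the law in (c) depends only on $v_S$, the set $\Theta$ is empty and the leakage is zero.

We have achieved GDoF $(1-7\epsilon)d_j$ with randomness $d_c+3\epsilon\sum_jd_j$. Let $\epsilon\to0$. ∎

## Appendix C. Proof of Lemma 4

Draw $\omega_1,\dots,\omega_r$ independently and uniformly from $[1,2]$. Let $C$ be the regularity constant for degree $(m+1)|E|+1$. Neither $C$ nor $\Delta$ depends on $r$, so we may take $r$ so large that $(C+1)q<\min\{\gamma,\Delta\}$.

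Let $a\in\mathcal A$ be nonzero. Let $s$ be its *top level*, the highest level at which it has a nonzero entry, and let $i$ be the $\omega$-index of such an entry. The coefficient of $\omega_i$ in $\ell(a)$ is

$$\rho^sp(h)+O(Q\rho^{s-\Delta}),$$

where $p$ is an integer polynomial with $\|p\|\le(M+2)Q$. It is nonzero because directions with the same $i$ and the same level have different monomials.

By regularity, $|p(h)|\ge(2(M+2)Q)^{-C}$. So for large $P$, uniformly in $a$, this coefficient has absolute value at least $2\rho^{s-\gamma}$. Conditioning on the other $\omega$'s gives

$$\Pr[\,|\ell(a)|\le x\,]\le x\rho^{\gamma-s}.\tag{22}$$

*For (S1),* the top level satisfies $s\ge\epsilon$. By (11) and (13), the number of vectors with top level $s$ is $O(\rho^{s-6\gamma})$. By (22) with $x=\rho^\gamma$, the probability that any of them violates (S1) is $O(\rho^{-4\gamma})$.

*For (S2),* the top level satisfies $s>b_k+2\gamma$. By (13) and $G_k\le1$, the number of vectors supported on the high directions with top level $s$ is $O(\rho^{s-b_k-\gamma})$. By (22) with $x=\rho^{b_k-\gamma}$, the probability that any of them violates (S2) is $O(\rho^{-\gamma})$.

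The numbers of levels and of receivers do not depend on $P$. The total failure probability therefore tends to zero. ∎

## Appendix D. The non-secret point in Theorem 5

Choose $m$ so that $13^m$ has order $\rho/\log\rho$. For $j=1,2$ let $x_j=\sum_{i=1}^ma_{ji}13^{-i}$, with independent digits uniform on $\{0,1,4,6\}$. Let $x_3$ be standard Gaussian.

The difference of two digits is 0 with probability $\frac14$, and takes each of the values $\pm1,\dots,\pm6$ with probability $\frac1{16}$. Its entropy is $\frac72$. The sum of two digits takes four values with probability $\frac1{16}$ and six values with probability $\frac18$. Its entropy is $\frac{13}4$.

Expansions in base 13 with digits in $[-6,6]$ are unique, so $\mathbb H(x_1-x_2)=\frac72m$. At receiver 1 the possible values of $\rho(x_1-x_2)$ have spacing of order at least $\log\rho$, while $x_3+z_1$ has variance 2. Fano's inequality gives

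$$\mathbb I(x_1,x_2;y_1)=\tfrac72m-o(\log\rho),\qquad\mathbb I(x_2;y_1\mid x_1)=2m-o(\log\rho).$$

At receiver 2,

$$\mathbb I(x_3;y_2)\ge\mathbb I(x_3;y_2\mid x_1+x_2)-\mathbb H(x_1+x_2)\ge\log\rho-\tfrac{13}4m.$$

Use independent random codebooks, with successive decoding at receiver 1 and unintended signals treated as noise. This achieves

$$d_1+d_2=\frac7{2\log13},\qquad d_3=1-\frac{13}{4\log13}.$$

Thus $2(d_1+d_2)+d_3=1+15/(4\log13)$, which exceeds 2 because $13^4<2^{15}$. ∎
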